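\documentclass[12pt]{article}
\usepackage{amsmath, amssymb, amsthm, enumerate}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{remarks}[theorem]{Remarks}

\newcommand{\rr}{\mathbb R}
\newcommand{\qq}{\mathbb Q}
\newcommand{\pp}{\mathcal P}
\newcommand{\hh}{\mathcal H}
\newcommand{\dd}{\mathcal D}
\newcommand{\id}{\mathrm{id}}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}
\title{A short proof of the Kiss--Laczkovich theorem on polygons with sides
of given directions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kiss and Laczkovich determined when two polygons are equidecomposable by
translations if every cut must have one of a prescribed set of directions. We
give a short, self-contained proof of their theorem. Cutting one trapezoid into
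two yields an identity from which all invariants, with values in any Abelian
group, can be read off. By Zylev's subtraction law, the equidecomposability
type of a polygon is itself such an invariant, and the theorem follows.
\end{abstract}

\noindent\textbf{MSC Classification (2020):} Primary: 52B45, Secondary: 51M20

\section{Introduction and main results}
Dehn \cite{D} discovered that area is not the only obstruction to cutting a
rectangle into rectangles and translating these to form another rectangle: the
two heights must also be commensurable. Hadwiger and Glur \cite{HG} found all
the obstructions when arbitrary polygons and arbitrary straight cuts are
admitted. A theorem of Kiss and Laczkovich \cite{KL} contains both results and
covers every set of permitted directions. The purpose of this note is to give a
simpler proof of it.

We follow the terminology of \cite{KL}. {\it Polygons} are finite unions of
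triangles, and a {\it decomposition} of a polygon is a representation as a
finite union of polygons with disjoint interiors. An intersection or a
difference of polygons is always replaced by the closure of its interior. The
area of $A$ is written $|A|$.

Fix a set $\dd$ of directions, opposite directions being identified. The
polygons with all sides in these directions form a family $\pp_\dd$ closed
under union, intersection and difference. For $A,B\in\pp_\dd$ we write
$A\sim_\dd B$ if $A$ has a decomposition into members of $\pp_\dd$ which, after
translations, form a decomposition of $B$. Superimposing two decompositions
shows that this relation is transitive.

Let $G$ be an Abelian group. A {\it $G$-valued invariant} on $\pp_\dd$ is a map
$\pp_\dd\to G$ that is unchanged by translations and additive over
decompositions into members of $\pp_\dd$. If no group is named, then $G=\rr$.
Real valued invariants suffice to decide equidecomposability:

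\begin{theorem}[{\cite[Theorem 1.1]{KL}}]\label{t1}
Let $\dd$ be arbitrary. Polygons $A,B\in\pp_\dd$ satisfy $A\sim_\dd B$ exactly
when every invariant on $\pp_\dd$ takes the same value on them.
\end{theorem}

The main theorem of \cite{KL} says which invariants are needed. A linear change
of coordinates respects all the notions above, and it can send any two
directions to those of the axes, and a third one to that of the line $y=x$.
With fewer than two directions there are no nonempty polygons. So we may assume
that $\dd$ consists of the vertical direction and the directions with slopes in
a set $S\subset\rr$, where
$$S=\{0\}\qquad\text{or}\qquad 0,1\in S .$$
We then write $\pp_S$ and $\sim_S$, and we put $\hh=\pp_{\{0\}}$. Throughout,
$K$ is the subfield of $\rr$ generated by $S$; thus $K=\qq$ if $S=\{0\}$.

Orient each side of a polygon $A$ so that $A$ lies on its left. If the side $e$
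runs from $(x_0,y_0)$ to $(x_1,y_1)$, put
$$m_e=(x_0+x_1)/2,\qquad h_e=y_1-y_0 .$$
For a unit vector $u$, let $\nu_u(A)$ be the total length of the sides pointing
along $u$ minus the total length of those pointing along $-u$. The functions
$\nu_u$ are the {\it invariants of the first kind}.

The {\it invariants of the second kind on $\hh$} are the sums over the sides
$$\mu_{f,g}(A)=\sum_e f(m_e)\,g(h_e),$$
where $f,g\colon\rr\to\rr$ are additive. The value of $\mu_{f,g}$ on
$[a,b]\times[c,d]$ is $f(b-a)g(d-c)$, so this agrees with the definition in
\cite{KL}. If $0,1\in S$, the {\it invariants of the second kind on $\pp_K$} are
$$\mu_f(A)=2\sum_e f(m_e)\,f(h_e),$$
where $f\colon\rr\to\rr$ is $K$-linear. These names are justified in Section
\ref{s2}.

\begin{theorem}[{\cite[Theorem 1.5]{KL}}]\label{t2}
\leavevmode
\begin{enumerate}[{\rm (i)}]
\item Let $S=\{0\}$ and $A,B\in\hh$. Then $A\sim_S B$ exactly when all
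invariants of the second kind on $\hh$ agree on $A$ and $B$.
\item Let $0,1\in S$ and $A,B\in\pp_S$. The following are equivalent:
{\rm (a)} $A\sim_S B$; {\rm (b)} $A\sim_K B$; {\rm (c)} all invariants of the
first and of the second kind on $\pp_K$ agree on $A$ and $B$.
\end{enumerate}
\end{theorem}

Invariants on $\pp_K$ restrict to invariants on $\pp_S$, so Theorem \ref{t2}
contains Theorem \ref{t1}.

\begin{remarks}
1. The proof in \cite{KL} constructs the equidecomposition, and has to keep all
lengths positive. It first treats rectangles, passing from $S$ to a semiring, a
ring and finally the field $K$ (Lemmas 3.1--3.5 there). It then finds, by a
double induction, a basis in which given lengths have nonnegative coordinates
(Lemma 4.1), and matches the slanted sides of the two polygons (Lemmas 4.2 and
4.3). Part (i) had been proved earlier, in tensor form, by Eppstein \cite{E},
with explicit dissections and an induction on the size of a basis. We need
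none of these steps. We compute in a group, where signs are harmless and any
basis will do.

2. The tools are classical. Passing to a group is Hadwiger's method \cite{H},
and the subtraction law that permits it is Zylev's theorem \cite{Z}, whose
exchange argument we reproduce. For the set of all directions, Khovanskii,
Kiritchenko and Timorin \cite{KKT} recently derived the Hadwiger--Glur theorem
from Zylev's theorem and a description of the invariants; they also use signed
sums of trapezoids. Our relation \eqref{e1} is a form of Euclid's theorem on
the complements about a diagonal ({\it Elements} I.43), and obtaining such
relations by dissecting in two orders is a familiar device in the algebra of
polytopes \cite{JT,M}. Lemmas \ref{l1} and \ref{l2} are adapted from
\cite[Theorem 2.2 and Proposition 8.1]{KL}.

3. What is added here is the observation that the single identity \eqref{e3}
accounts for both kinds of invariants, for every $S$. It leads to an explicit
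formula for the type of a polygon in terms of those invariants.
\end{remarks}

The criterion for rectangles, a step towards Theorem \ref{t2} in \cite{KL}, now
becomes a quick consequence of it.

\begin{theorem}[{\cite[Theorem 1.7]{KL}}]\label{t3}
Let $0,1\in S$ and $R_i=[0,a_i]\times[0,b_i]$ $(i=1,2)$. Then $R_1\sim_S R_2$
exactly when $a_1b_1=a_2b_2$ and $Ka_1$ contains $a_2$ or $b_2$.
\end{theorem}

Section \ref{s2} checks that the functions above are invariants, and Section
\ref{s3} determines all group valued invariants. After two lemmas in Section
\ref{s4}, we prove Theorem \ref{t2} in Section \ref{s5} and Theorem \ref{t3} in
Section \ref{s6}. No result from the literature on equidecomposability is
assumed.

\section{Construction of the invariants}\label{s2}
Put $T=\{0\}\cup\{1/s\colon s\in S,\ s\ne0\}$. Each nonhorizontal side $e$ of a
polygon in $\pp_S$ lies on a line $x=c+ty$ with $t\in T$; we denote this $t$ by
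$t_e$. For a biadditive map $F\colon\rr^2\to G$ let
$$\sigma_F(A)=\sum_e F(m_e,h_e).$$
Note that $F(x/2,y)=F(x,y/2)$, as both are equal to $2F(x/2,y/2)$.

\begin{lemma}\label{l1}
Each $\nu_u$ is an invariant on $\pp_S$. The map $\sigma_F$ is a $G$-valued
invariant on $\pp_S$ provided that
\begin{equation}\label{e1}
F(tx,y)=F(ty,x)\qquad(t\in T,\ x,y\in\rr).
\end{equation}
\end{lemma}

\begin{proof}
A horizontal segment contributes $0$ to $\sigma_F$. A segment of the line
$x=c+ty$, running from height $y_0$ to height $y_1$, contributes
$$F\big(c+t(y_0+y_1)/2,\ y_1-y_0\big)=F(c+ty_1/2,\,y_1)-F(c+ty_0/2,\,y_0),$$
because the mixed terms cancel by \eqref{e1}. So the contribution of a segment
is additive under subdivision and changes sign under reversal. The same holds
for $\nu_u$. Given a decomposition of $A$, subdivide all sides at all vertices.
The segments interior to $A$ then occur in opposite pairs, and the others make
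up the boundary of $A$. This proves additivity. A translation by $(p,q)$ leaves
$\nu_u$ unchanged, and adds $F(p,\sum_e h_e)=F(p,0)=0$ to $\sigma_F$.
\end{proof}

If $S=\{0\}$, then \eqref{e1} always holds, so $\mu_{f,g}$ is an invariant on
$\hh$. If $f$ is $K$-linear, then $2f(x)f(y)$ satisfies \eqref{e1} for all
$t\in K$, so $\mu_f$ is an invariant on $\pp_K$.

\section{Trapezoids}\label{s3}
Let $\lambda_t(A)$ be the sum of $h_e$ over the sides of $A$ with $t_e=t$. This
is a constant multiple of an invariant of the first kind: if
$u=(t,1)/\sqrt{1+t^2}$, then $\lambda_t=\nu_u/\sqrt{1+t^2}$.

\begin{theorem}\label{t4}
For every $G$-valued invariant $\mu$ on $\pp_S$ there are a biadditive map
$F\colon\rr^2\to G$ satisfying \eqref{e1} and additive maps $L_t\colon\rr\to G$
such that
\begin{equation}\label{e2}
\mu(A)=\sigma_F(A)+\sum_{t\in T\setminus\{0\}}L_t(\lambda_t(A))
\qquad(A\in\pp_S).
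\end{equation}
\end{theorem}

\begin{proof}
An additive map $\phi\colon(0,\infty)\to G$ extends additively to $\rr$ by
$\phi(a-b)=\phi(a)-\phi(b)$. The function $F(m,h)=\mu([0,m]\times[0,h])$ is
additive in each of the positive variables $m,h$. Extending it in one variable
and then in the other, we obtain a biadditive map $F$ on $\rr^2$.

For $t\in T$, $h>0$ and $m>|t|h/2$, consider the trapezoid
$$Z_t(m,h)=\{(x,y)\colon |y|\le h/2,\ 0\le x\le m+ty\}\in\pp_S ,$$
whose height is $h$ and whose midline has length $m$. Increasing $m$ amounts to
attaching a rectangle on the left. Hence
$$\mu(Z_t(m,h))=F(m,h)+L_t(h),$$
where $L_t(h)$ does not depend on $m$. Clearly $L_0=0$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.75]
\draw (0,0)--(4,0)--(6.5,5)--(0,5)--cycle;
\draw (0,2)--(5,2);
\draw[dashed] (0,1)--(4.5,1);
\draw[dashed] (0,3.5)--(5.75,3.5);
\node[left] at (0,1) {$a$};
\node[left] at (0,3.5) {$b$};
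\node[above] at (2.25,1) {$m-tb/2$};
\node[above] at (2.9,3.5) {$m+ta/2$};
\end{tikzpicture}
\caption{The two parts of $Z_t(m,a+b)$ and their midlines}\label{f1}
\end{figure}

Let $a,b>0$, and let $m$ be large. A horizontal cut divides $Z_t(m,a+b)$ into
translates of $Z_t(m-tb/2,a)$ and $Z_t(m+ta/2,b)$; see Figure \ref{f1}.
Applying $\mu$ and cancelling $F(m,a+b)=F(m,a)+F(m,b)$, we get
\begin{equation}\label{e3}
L_t(a+b)-L_t(a)-L_t(b)=F(ta/2,b)-F(tb/2,a).
\end{equation}
{\it The left side is symmetric in $a,b$, and the right side is antisymmetric.}
Therefore twice the right side vanishes; that is, $F(ta,b)=F(tb,a)$. By
biadditivity this gives \eqref{e1}. By \eqref{e1}, the right side of \eqref{e3}
is itself zero. Thus $L_t$ is additive, and we extend it to $\rr$.

Both sides of \eqref{e2} are translation invariant, so we may assume that $A$
lies in the half-plane $x>0$. For a nonhorizontal side $e$ of $A$, let $Z_e$ be
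the union of the horizontal segments joining $e$ to the $y$-axis. It is a
translate of $Z_{t_e}(m_e,|h_e|)$. A horizontal ray going to the right leaves
$A$ through the sides with $h_e>0$, and enters $A$ through those with $h_e<0$.
Hence the indicator functions satisfy
$$\mathbf 1_A=\sum_{h_e\ne0}\sgn(h_e)\,\mathbf 1_{Z_e}$$
off the lines carrying the sides of these polygons. Cutting all the polygons
along those lines and using the additivity of $\mu$, we obtain
$$\mu(A)=\sum_{h_e\ne0}\sgn(h_e)\,\mu(Z_e)
=\sum_{h_e\ne0}\big(F(m_e,h_e)+L_{t_e}(h_e)\big).$$
Collecting the terms with equal $t_e$ gives \eqref{e2}.
\end{proof}

\begin{remark}
By Lemma \ref{l1}, every expression of the form \eqref{e2} is an invariant, and
its values on the trapezoids $Z_t(m,h)$ determine $F$ and the $L_t$. So Theorem
\ref{t4} describes all $G$-valued invariants. For $G=\rr$, compare
\cite[Section 7]{KL}.
\end{remark}

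\section{Further lemmas}\label{s4}
\begin{lemma}\label{l2}
If a biadditive map $F$ satisfies \eqref{e1}, then $F(kx,y)=F(x,ky)$ for all
$k\in K$ and $x,y\in\rr$. If $1\in S$, then $F$ is also symmetric.
\end{lemma}

\begin{proof}
Let $E$ be the set of those $k\in\rr$ for which $F(kx,y)=F(x,ky)$ identically.
It contains $1$ and is closed under differences. It is closed under products,
since $F(klx,y)=F(lx,ky)=F(x,kly)$ for $k,l\in E$. Substituting $x/k,\,y/k$ for
$x,y$ shows that it is closed under inverses. So $E$ is a field, which settles
the case $S=\{0\}$. If $1\in S$, then \eqref{e1} with $t=1$ says that $F$ is
symmetric. Now \eqref{e1} says that $T\subset E$, and $T$ generates $K$.
\end{proof}

The {\it type} $[A]$ of $A\in\pp_S$ is its class under $\sim_S$. Types form a
commutative semigroup, the sum of two types being the type of the union of
nonoverlapping representatives.

\begin{lemma}[Zylev's subtraction law]\label{l3}
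If $[A]+[C]=[B]+[C]$, then $[A]=[B]$.
\end{lemma}

\begin{proof}
First note that if $D\in\pp_S$ and $|C|<|D|$, then $D$ contains a polygon of
type $[C]$. Indeed, in a sufficiently fine grid of axis-parallel squares, fewer
squares meet $C$ than lie in $D$, and we can move the parts of $C$ into
distinct squares of $D$.

We have $|A|=|B|$, and we may suppose that this area is positive. Cutting $C$
by a grid into small pieces and cancelling them one at a time, we may also
suppose that $2|C|<|A|$. Place $C$ apart from $A$, and let $X=A\cup C$. By
hypothesis, $X$ has a second decomposition $X=B'\cup C'$ with $B'\sim_S B$ and
$C'\sim_S C$. Since
$$|A\cap B'|\ge|A|-|C'|>|C|,$$
there is a polygon $C''\sim_S C$ in $A\cap B'$. Exchanging the part $C''$ of
$A$ for $C$ gives $A\sim_S X\setminus C''$. Exchanging the part $C''$ of $B'$
for $C'$ gives $B'\sim_S X\setminus C''$. Hence $A\sim_S B$.
\end{proof}

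Consequently, the semigroup of types embeds in its group of formal differences
$G$. The map $A\mapsto[A]$ is then a $G$-valued invariant, and $[A]=[B]$ holds
in $G$ only if $A\sim_S B$.

\section{Proof of Theorem \ref{t2}}\label{s5}
Section \ref{s2} gives the necessity of the condition in (i), and the
implication (b)$\Rightarrow$(c) in (ii). The implication (a)$\Rightarrow$(b) is
trivial. It remains to assume that the stated invariants agree on $A$ and $B$,
and to show that $[A]=[B]$.

Apply Theorem \ref{t4} to the invariant $A\mapsto[A]$. The sum over $t$ in
\eqref{e2} is empty in case (i). In case (ii) it is the same for $A$ and $B$,
since the invariants of the first kind agree. So we only need
$\sigma_F(A)=\sigma_F(B)$.

Choose a basis $(b_j)$ of $\rr$ over $K$, and let $g_j\colon\rr\to K$ be the
coordinate functions. Expanding $y=\sum_j g_j(y)b_j$ and using Lemma \ref{l2},
we get
\begin{equation}\label{e4}
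F(x,y)=\sum_j F\big(x\,g_j(y),\,b_j\big),
\end{equation}
with only finitely many nonzero terms.

(i) Put $(x,y)=(m_e,h_e)$ in \eqref{e4} and sum over the sides of $A$. This
gives
$$\sigma_F(A)=\sum_j F\big(\mu_{\id,g_j}(A),\,b_j\big),$$
where $\id$ is the identity map of $\rr$. By assumption, the right side does
not change when $A$ is replaced by $B$.

(ii) Now $F$ is symmetric, so $F(x,y)=F(x/2,y)+F(y/2,x)$. Applying \eqref{e4}
to both terms, we find
$$F(x,y)=\sum_j F\Big(\tfrac12\big(x\,g_j(y)+g_j(x)\,y\big),\,b_j\Big).$$
The map $f_j=\id+g_j$ is $K$-linear, and
$$x\,g_j(y)+g_j(x)\,y=f_j(x)f_j(y)-xy-g_j(x)g_j(y).$$
Summing over the sides of $A$ as before, we obtain
$$\sigma_F(A)=\sum_j
F\Big(\tfrac14\big(\mu_{f_j}(A)-\mu_{\id}(A)-\mu_{g_j}(A)\big),\,b_j\Big).$$
Only invariants of the second kind on $\pp_K$ occur on the right, and hence
$\sigma_F(A)=\sigma_F(B)$. \hfill$\square$

\section{Rectangles}\label{s6}
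We deduce Theorem \ref{t3}. Invariants of the first kind vanish on rectangles.
So, by Theorem \ref{t2}, $R_1\sim_S R_2$ is equivalent to
$$f(a_1)f(b_1)=f(a_2)f(b_2)\qquad
\text{for every $K$-linear }f\colon\rr\to\rr .$$
If this holds, then $f=\id$ gives $a_1b_1=a_2b_2$, and a projection $f$ with
kernel $Ka_1$ shows that $a_2$ or $b_2$ lies in $Ka_1$. Conversely, let
$a_1b_1=a_2b_2$ and $a_2=ka_1$ with $k\in K$. Then $b_1=kb_2$, and both sides
equal $kf(a_1)f(b_2)$. The case $b_2\in Ka_1$ is the same with $a_2$ and $b_2$
interchanged. \hfill$\square$

\end{document}
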